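\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The linear ``ghost'' symmetries of the CKP tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ``ghost'' symmetries give every first order deformation of a CKP tau function $\tau$, and we determine all those that act on some power of $\tau$ by a linear operator. On $\tau^2$ they form the affine algebra $\widehat{sl}_2$ extended by the Virasoro operators $\cL_m$, $m\le1$. On every other power only the Heisenberg algebra and the $\cL_m$, $m\le0$, remain. The nonlinear terms of all Virasoro flows are found in closed form, and no finite set of auxiliary functions absorbs them.\\
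\textbf{Keywords}: CKP hierarchy, squared eigenfunction symmetry, tau function, vertex operator, Virasoro symmetry.\\
\textbf{PACS}: 02.30.Ik\\
\textbf{2020 MSC}: 35Q53, 37K10, 37K30
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $n$ and $n'$ are positive odd integers, $t=(t_1=x,t_3,t_5,\dots)$, and
\[
\pa_n=\frac{\pa}{\pa t_n},\qquad \pa=\pa_1,\qquad \xi(z)=\sum_n t_nz^n,\qquad [z^{-1}]=\Big(\frac1z,\frac1{3z^3},\dots\Big).
\]
The differential part, the adjoint and the coefficient of $\pa^{-1}$ of a pseudo-differential operator $P$ are written $P_+$, $P^*$ and $\Res P$. The symbol $\Res_z$ takes the coefficient of $z^{-1}$.

The CKP hierarchy \cite{DJKM6} consists of the odd KP flows $\pa_nL=[L^n_+,L]$ of an operator $L=\Phi\pa\Phi^{-1}$ whose dressing operator $\Phi=1+O(\pa^{-1})$ obeys $\Phi^*=\Phi^{-1}$. In terms of the wave function $\psi(t,z)=\Phi(e^{\xi(z)})$ it amounts to
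\begin{equation}\label{bil}
\Res_z\psi(t,z)\psi(t',-z)=0 .
\end{equation}
Chang and Wu \cite{CW} expressed $\psi$ through a single tau function $\tau$. In the form given by Krichever and Zabrodin \cite{KZ}, their formula is
\begin{equation}\label{tau}
\psi(t,z)^2=\pa_x\frac{\Gamma(z)T}{T},\qquad T=\tau^2,\qquad
\Gamma(z)=\frac{e^{2\xi(z)}}{2z}\exp\Big(-\sum_n\frac{2\pa_n}{nz^n}\Big)=\sum_{d\in\mathbb Z}\Gamma_dz^{d-1}.
\end{equation}
The function $T$ is a KP tau function taken at zero even times \cite{CH,KZ}.

An eigenfunction is a solution of $\pa_n\varphi=L^n_+(\varphi)$. Two eigenfunctions have a squared eigenfunction potential (SEP) \cite{Oevel}, fixed up to a constant by the compatible equations
\begin{equation}\label{sep}
\pa_nS(\varphi,\tilde\varphi)=\Res\big(\pa^{-1}\tilde\varphi L^n_+\varphi\pa^{-1}\big).
\end{equation}
In particular $\pa_xS=\varphi\tilde\varphi$. Cheng and He \cite{CH} studied the ``ghost'' symmetry generated by such a pair and found its action on $\tau$:
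\begin{equation}\label{CH}
\delta\Phi=(\varphi\pa^{-1}\tilde\varphi+\tilde\varphi\pa^{-1}\varphi)\Phi,\qquad \delta\tau=-S(\varphi,\tilde\varphi)\,\tau .
\end{equation}

For KP and BKP one can go further. There the ghost flow generated by wave functions acts on the tau function by a linear vertex operator, by the Adler--Shiota--van Moerbeke formula \cite{DJKM,ASvM,ANP,Tu}. For CKP this flow is the generating function of the additional symmetries of \cite{HTFM}. Chang and Wu compared it with one vertex operator acting on $\tau$ and found nonlinear ``tails''. From these they proved that the Virasoro symmetries of the Drinfeld--Sokolov hierarchies of type C are not linearizable on $\tau$. Other work treats the bosonic construction and Darboux transformations \cite{LOS,YGC,WGC}, the Lagrangian Grassmannian \cite{AHH} and the constrained hierarchy \cite{CCW}. As far as we know, it has not been determined which CKP symmetries are linear when the operator and the power of $\tau$ are both left free.

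This paper answers that question. We first prove that the flows \eqref{CH} span all first order deformations of $\tau$. We then write the flow generated by $\psi(z)\pa^{-1}\psi(z)$, and all Virasoro flows, in terms of $\tau$ alone, without integrals or square roots. The main result, Theorem \ref{main}, lists all linear operators, of finite or infinite order, that are symmetries of a given power of $\tau$. The square is the only power with a linear symmetry of order greater than one. It carries the whole affine algebra $\widehat{sl}_2$ of the KdV hierarchy, although no reduction is imposed.

Section 2 gives explicit formulas for $\tau$ and the SEPs. Section 3 treats the action of the ghost symmetry on $\tau$, and Section 4 contains the classification. Section 5 concludes, and the appendix gives examples.

\section{SEP and the Tau Function}
Give $t_n$ the weight $n$. Let $R$ be $\C$ or $\C[\varepsilon]/(\varepsilon^2)$. A \emph{tau function over $R$} is a series $\tau\in R[[t]]$, with $\tau(0)$ invertible, such that the series $\psi=(1+O(z^{-1}))e^{\xi(z)}$ defined by \eqref{tau} satisfies \eqref{bil}.

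This section is the CKP form of Sato's description of the big cell and of the Fay identities (compare \cite{DJKM,AHH,WGC}). Proofs are included because we need the formulas over $R$.

For any list of variables put $E(p,q,\dots)=e^{\xi(p)+\xi(q)+\cdots}$. Define columns $h,\chi(z)$ and a symmetric matrix $\Omega$, with indices $i,j\ge0$, by
\[
E(p)=\sum_ih_ip^i,\qquad \frac{E(p,z)}{z+p}=\sum_i\chi_i(z)p^i,\qquad
\Omega(p,q)=\frac{E(p,q)-1}{p+q}=\sum_{i,j}\Omega_{ij}p^iq^j .
\]
Then $h_i$ has weight $i$ and $\Omega_{ij}$ has weight $i+j+1$. With the columns $e_+(z)=(z^i)$ and $e_-(z)=((-z)^{-i-1})$ we have
\begin{equation}\label{basic}
\pa_x\Omega=hh^\top,\qquad \pa_x\chi=he^{\xi(z)},\qquad \chi=\Omega e_+-e_- .
\end{equation}
We always write $u=p+q$ and $v=pq$.

\begin{lemma}\label{indep}
The polynomials $\Omega_{ij}$, $i\le j$, are linearly independent.
\end{lemma}
\begin{proof}
It suffices to show that the Taylor coefficients in $t$ of $\Omega(p,q)$ span $\C[u,v]$. We have $\pa_1^l\pa_n\Omega(p,q)|_{t=0}=u^{l-1}(p^n+q^n)$ and
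\begin{equation}\label{power}
p^n+q^n\equiv n\,u\,(-v)^{(n-1)/2}\pmod{u^2}.
\end{equation}
So in each degree these coefficients are triangular with respect to the monomials $u^lv^j$.
\end{proof}

For a symmetric matrix $A=(A_{ij})_{i,j\ge0}$ over $R$ put
\begin{gather*}
T_A=\det(1+A\Omega),\qquad B=(1+A\Omega)^{-1}A,\qquad \Sigma=\Omega(1+A\Omega)^{-1},\\
\varphi=(1+\Omega A)^{-1}h,\qquad w(z)=e_+(z)+Ae_-(z),\\
\psi_A(z)=e^{\xi(z)}-h^\top B\chi(z),\qquad
K(z_1,z_2)=\frac{E(z_1,z_2)}{z_1+z_2}-\chi(z_1)^\top B\chi(z_2).
\end{gather*}
These series are well defined, because $\Omega$ vanishes at $t=0$ and is a finite matrix modulo any given weight. Both $B$ and $\Sigma$ are symmetric, and
\begin{equation}\label{tri}
\Sigma_{ij}=\Omega_{ij}+\text{terms of higher weight}.
\end{equation}

\begin{lemma}\label{ident}
One has $\psi_A=\varphi^\top w$, $\ \pa_xK(z_1,z_2)=\psi_A(z_1)\psi_A(z_2)$, and
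\begin{gather}
K(z_1,z_2)-\frac1{z_1+z_2}=w(z_1)^\top\Sigma\, w(z_2)-e_-(z_1)^\top Ae_-(z_2),\label{KS}\\
\det\big(K(z_a,z_b)\big)_{a,b=1}^l=\det\Big(\frac{E(z_a,z_b)}{z_a+z_b}\Big)_{a,b=1}^l\,
\frac{T_A\big(t-2\sum_a[z_a^{-1}]\big)}{T_A(t)}.\label{fay}
\end{gather}
\end{lemma}
\begin{proof}
The first three identities follow from \eqref{basic} together with
\begin{gather*}
1-B\Omega=(1+A\Omega)^{-1},\qquad \pa_xB=-Bhh^\top B,\\
\Omega-\Omega B\Omega=\Sigma,\qquad \Omega B=\Sigma A,\qquad B=A-A\Sigma A .
\end{gather*}
In \eqref{fay}, after the exponentials and denominators are cleared, each coefficient involves finitely many entries of $A$. So we may take $A$ finite. The shift of $t$ multiplies $E(p)$ by $\prod_a(z_a-p)/(z_a+p)$. Let $K_0$ be the matrix on the right of \eqref{fay}. Cauchy's determinant of size $l+1$, written as a Schur complement, gives
\[
\frac{E(p,q)}{p+q}\prod_a\frac{(z_a-p)(z_a-q)}{(z_a+p)(z_a+q)}
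=\frac{E(p,q)}{p+q}-\sum_{a,b}\frac{E(p,z_a)}{p+z_a}(K_0^{-1})_{ab}\frac{E(z_b,q)}{z_b+q}.
\]
Hence the shift replaces $\Omega$ by $\Omega-YK_0^{-1}Y^\top$, where $Y$ has the columns $\chi(z_a)$. It therefore multiplies $T_A$ by $\det(1-BYK_0^{-1}Y^\top)=\det(K_0-Y^\top BY)/\det K_0$.
\end{proof}

\begin{proposition}\label{param}
A series $\tau$ is a tau function over $R$ if and only if $\tau^2=cT_A$ with $c\in R$ invertible and $A$ symmetric. Its wave function is then $\psi_A$.
\end{proposition}
\begin{proof}
For any matrix $A$, the entries of $w=e_++Ae_-$ satisfy
\begin{equation}\label{iso}
\Res_zw_i(z)w_j(-z)=A_{ji}-A_{ij}.
\end{equation}
So for symmetric $A$ the series $\psi_A=\varphi^\top w$ solves \eqref{bil}. The case $l=1$ of \eqref{fay} reads $K(z,z)=\Gamma(z)T_A/T_A$, and its $x$-derivative is \eqref{tau}.

Conversely, let $\psi$ be the wave function of $\tau$, and let $W$ be the $R$-span of its Taylor coefficients in $t$. By \eqref{bil}, $W$ is isotropic for the form $\Res_zf(z)g(-z)$. The coefficient of $x^j$ in $\psi$ is $z^j/j!$ plus lower powers. Hence $W$ contains the entries of $e_++Ae_-$ for some $A$, which is symmetric by \eqref{iso}. Pairing with these entries shows that $W\cap z^{-1}R[[z^{-1}]]=0$.

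The difference $\psi-\psi_A=O(z^{-1})e^{\xi(z)}$ has its Taylor coefficients in $W$. Those of lowest weight lie in the above intersection, so $\psi=\psi_A$. Finally, \eqref{tau} can be written
\[
\psi^2e^{-2\xi(z)}=\Big(1+\frac{\pa_x}{2z}\Big)\frac{T(t-2[z^{-1}])}{T(t)} .
\]
This determines the last ratio, and hence $T$ up to a constant factor.
\end{proof}

\section{The ``ghost'' symmetry acting on the tau function}
From now on $T=\tau^2=T_A$ with $A$ complex, $\psi=\psi_A$ and $F=\log T$. The entry $\varphi_j$ is the coefficient of $z^j$ in $\psi$, so it is an eigenfunction. We call $\delta F$ a \emph{deformation} if $\tau\,(1+\frac\varepsilon2\delta F)$ is a tau function over $\C[\varepsilon]/(\varepsilon^2)$.

\begin{proposition}\label{complete}
One has $\Sigma_{ij}=S(\varphi_i,\varphi_j)$ and $K(z_1,z_2)=S(\psi(z_1),\psi(z_2))$. The deformations are exactly the series
\begin{equation}\label{def}
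\delta F=c+\sum_{i,j}C_{ij}S(\varphi_i,\varphi_j),\qquad c\in\C,\quad C=C^\top .
\end{equation}
The deformation \eqref{def} determines $c$ and $C$, and it induces the ghost flow
\[
\delta\Phi=-\sum_{i,j}C_{ij}\varphi_i\pa^{-1}\varphi_j\,\Phi .
\]
\end{proposition}
\begin{proof}
Put $\eta=(1+\Omega A)^{-1}\chi$. By \eqref{basic}, $\pa_x\eta=\varphi\psi$. Both $\pa_n\eta_i$ and $\Res(\pa^{-1}\psi L^n_+\varphi_i\pa^{-1})$ have the $x$-derivative $\pa_n(\varphi_i\psi)$. They lie in $e^{\xi(z)}\C[[t]]((z^{-1}))$, where $\pa_x$ is invertible, so they are equal. The coefficient of $z^j$ in $\eta_i$ is $\Sigma_{ij}$. Hence $\Sigma_{ij}$ satisfies \eqref{sep}, and the claim on $K$ follows from \eqref{KS}.

By Proposition \ref{param}, a deformation replaces $T_A$ by $(1+\varepsilon c)T_{A+\varepsilon C}$. This gives $\delta F=c+\tr(C\Sigma)$. Uniqueness follows from Lemma \ref{indep} and \eqref{tri}. Finally, $\delta B=(1+A\Omega)^{-1}C(1+\Omega A)^{-1}$, so
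\[
\delta\psi=-\varphi^\top C\eta=-\sum_{i,j}C_{ij}\varphi_i\pa^{-1}(\varphi_j\psi).\qedhere
\]
\end{proof}

By \eqref{KS}, every coefficient of $K(z,z)$ is a deformation, and so is every coefficient of the expansion
\begin{equation}\label{vir}
K\Big(z+\frac\rho2,-z+\frac\rho2\Big)=\frac1\rho+J(z)+\rho\sum_{m\in\mathbb Z}\delta_mF\;z^{-2m-2}+O(\rho^2).
\end{equation}
The left side is even in $z$ because $K$ is symmetric. This formula defines the \emph{Virasoro flows} $\delta_m$.

Fix $k\in\C\setminus\{0\}$ and put $Z=T^k=\tau^{2k}$, so that $\delta Z=kZ\,\delta F$. Define
\[
D(z)=\sum_nz^{-n-1}\pa_n,\qquad
\sum_{m\in\mathbb Z}\cL_mz^{-2m-2}=\frac k2\,\xi'(z)^2+\xi'(z)D(z)+\frac1{2k}D(z)^2 .
\]

\begin{proposition}\label{closed}
The ghost flow $\delta\Phi=-\psi(z)\pa^{-1}\psi(z)\Phi$ is induced by $\delta T=\Gamma(z)T$. Moreover $J(z)=\xi'(z)+D(z)F$, and $\delta_mZ=\cL_mZ+O_mZ$, where
\begin{equation}\label{tail}
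\sum_mO_mz^{-2m-2}=\Big(k-\frac12\Big)D(z)^2F-\frac k{8z^2}\left(\frac{T(t+2[z^{-1}])\,T(t-2[z^{-1}])}{T(t)^2}-1\right).
\end{equation}
In particular $O_m=0$ for $m\le0$, and $O_1=\frac12(k-1)F_{xx}$.
\end{proposition}
\begin{proof}
The first claim is Proposition \ref{complete} with $C=w(z)w(z)^\top$, combined with \eqref{KS} and $K(z,z)=\Gamma(z)T/T$.

Next take $l=2$ and $z_{1,2}=\pm z+\rho/2$ in \eqref{fay}. Up to $O(\rho^3)$, the time $t_n$ is shifted by $2\rho z^{-n-1}$, and $2\xi(z_1)+2\xi(z_2)=2\rho\xi'(z)$. Hence
\[
K(z_1,z_2)^2=K(z_1,z_1)K(z_2,z_2)+\frac{z^2}{\rho^2(z^2-\rho^2/4)}
\exp\Big(2\rho(\xi'+DF)+2\rho^2D^2F+O(\rho^3)\Big).
\]
Compare this with the square of \eqref{vir}. The order $\rho^{-1}$ gives $J=\xi'+DF$, and the order $\rho^0$ gives
\[
\sum_m\delta_mF\,z^{-2m-2}=\frac12J^2+D^2F+\frac1{8z^2}+\frac12K(z,z)K(-z,-z).
\]
Multiplying by $k$ and subtracting $Z^{-1}\sum_m\cL_mZ\,z^{-2m-2}=\frac k2J^2+\frac12D^2F$ yields \eqref{tail}. The last bracket in \eqref{tail} is $4F_{xx}z^{-2}+O(z^{-4})$, which gives the final claim.
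\end{proof}

\noindent{\bf Remark 1:} The flow $2\delta_m$ is the additional symmetry $\pa/\pa s_{1,2m+1}$ of \cite{HTFM,CW}. In \cite{CW} the $x$-derivative of its tail is written as a residue containing a square root. The case $k=1/2$ of \eqref{tail} gives the tail itself.

\section{Classification of the linear symmetries}
A linear operator $X$ on $\C[[t]]$ is \emph{continuous} if each Taylor coefficient of $Xf$ depends on only finitely many Taylor coefficients of $f$. Differential operators and the modes of vertex operators are continuous. We say that $X$ has \emph{degree} $d$ if it raises weights by $d$. Every continuous operator is the sum of its homogeneous components.

Let $\s_k$ be the space of \emph{linear symmetries} of $Z=\tau^{2k}$. These are the continuous operators $X$ such that, for every tau function with $\tau(0)=1$, the series $Z+\varepsilon XZ$ is the $2k$-th power of a tau function modulo $\varepsilon^2$. By Proposition \ref{complete}, they are the ghost symmetries that act linearly on $Z$.

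\begin{theorem}\label{main}
Let $k\ne0$. A continuous operator belongs to $\s_k$ if and only if it is a (possibly infinite) linear combination of the following operators:
\begin{align*}
k=1:&\qquad 1,\quad t_n,\quad \pa_n,\quad \cL_m\ (m\le1),\quad \Gamma_d\ (d\in\mathbb Z);\\
k\ne1:&\qquad 1,\quad t_n,\quad \pa_n,\quad \cL_m\ (m\le0).
\end{align*}
\end{theorem}

Each listed operator lies in $\s_k$ by Propositions \ref{complete} and \ref{closed}, the operators $t_n$ and $\pa_n$ coming from $J(z)$. For the converse we expand the symmetry condition to second order in $A$. Write $Z_A=T_A^k$ and $y\cdot t=\sum_ny_nt_n$.

\begin{lemma}\label{struct}
For $X\in\s_k$ there are unique polynomials $c(A)$ and $C_{ij}(A)=C_{ji}(A)$ with
\begin{equation}\label{XZ}
XZ_A=\big(c(A)+k\tr C(A)\Sigma\big)Z_A .
\end{equation}
The space $\s_k$ is a Lie algebra, and it is stable under $X\mapsto X_y=e^{-y\cdot t}Xe^{y\cdot t}$. A continuous operator lies in $\s_k$ if and only if all its homogeneous components do.
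\end{lemma}
\begin{proof}
By Proposition \ref{complete}, $X\in\s_k$ means that \eqref{XZ} is solvable for each $A$. By Lemma \ref{indep} and \eqref{tri}, the solution is found weight by weight, and it is polynomial in $A$.

The right side of \eqref{XZ} is $\cD_XZ_A$, where $\cD_X=c+\sum_{i\le j}C_{ij}\,\pa/\pa A_{ij}$. Hence $[X,X']Z_A=[\cD_{X'},\cD_X]Z_A$. The last commutator is again of first order, so $[X,X']\in\s_k$.

Multiplying $\tau$ by the exponential of a linear form in $t$ multiplies $\psi$ by a series $g(z)$ with $g(z)g(-z)=1$. This preserves \eqref{bil}, so $X_y\in\s_k$.

If $A_{ij}$ is given the weight $-(i+j+1)$, then $Z_A$ has total weight zero. So $XZ_A=\cD_XZ_A$ splits into homogeneous parts. Conversely, by \eqref{tri} the series \eqref{def} form a closed subspace, so a convergent sum of symmetries is a symmetry.
\end{proof}

The \emph{symbol} of $X$ is $\sigma(y)=X_y(1)\in\C[y][[t]]$. One recovers $X$ from it by replacing $y_n$ with $\pa_n$, placed to the right. For $X\in\s_k$, equation \eqref{XZ} for $X_y$ at $A=0$ gives
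\begin{equation}\label{symb}
\sigma(y)=c_y+\langle\mu_y,\Omega(p,q)\rangle .
\end{equation}
Here $c_y$ is independent of $t$, and $\mu_y$ is a linear functional on $\C[u,v]$ whose values are polynomials in $y$. We call $\mu\in\cM=\operatorname{Hom}(\C[u,v],\C[y])$ the \emph{density} of $X$.

On $\cM$, let $u$ and $v$ act by multiplying the argument, and let $b_n=\pa/\pa y_n$. All these operators commute. Put $\beta=1-1/k$ and
\begin{gather*}
\Delta(r)=(p+r)(q+r)=v+ur+r^2,\qquad b(r)=\sum_nb_nr^n,\qquad G(r)=\Delta(r)e^{b(r)},\\
\begin{aligned}
N&=\Delta(r)\Delta(s)-\frac{u(r+s)}{2k}\big((p+r)(q+s)+(p+s)(q+r)\big)\\
&=v^2+\Big(v-\frac{u^2}{2k}\Big)(r^2+s^2)+r^2s^2+\beta u\big(v(r+s)+urs+rs(r+s)\big).
\end{aligned}
\end{gather*}

Let $U$ be the closed span of $1$ and the $\Omega_{ij}$. We need functionals that vanish on $U$. Put $\Pi=(p+q)(r+s)\Delta(r)\Delta(s)$. For a Schur polynomial $s_\nu$ in $p,q,r,s$, the product $\Pi s_\nu$ is the Schur $P$-function of index $\nu+(3,2,1,0)$. It is therefore a polynomial in the odd power sums \cite[Ch.~III, \S\S2, 8]{Mac}. Write $y_{pq}=(p^n+q^n)_n$. For every symmetric polynomial $g(p,q,r,s)$ we can thus choose $P_g\in\C[y]$ with $P_g(y_{pq}+y_{rs})=\Pi g$. Since $\Pi$ vanishes at $r=s=0$, the functional $\ell_g(f)=P_g(\pa_1,\pa_3,\dots)f|_{t=0}$ satisfies
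\begin{equation}\label{test}
\ell_g(U)=0,\qquad \ell_g\big(E(p,q,r,s)\big)=\Pi g .
\end{equation}
Finally, let $A^{rs}$ be the matrix with entries $\frac12(r^is^j+s^ir^j)$, so that $\tr(A^{rs}\Omega)=\Omega(r,s)$.

\begin{lemma}\label{key}
The density of any $X\in\s_k$ satisfies
\begin{equation}\label{GG}
G(r)G(s)\mu=N\mu\qquad\text{in }\cM[[r,s]].
\end{equation}
\end{lemma}
\begin{proof}
Take $A=\theta A^{rs}$. To first order in $\theta$ we have $Z_A=1+\theta k\Omega(r,s)$ and $\Sigma=\Omega-\theta\,\Omega A^{rs}\Omega$. Write \eqref{XZ} for $X_y$, divide by $Z_A$ and take the coefficient of $\theta$. Modulo $U$, the result is
\[
k\,\frac{E(r,s)}{r+s}\big(\sigma(y+y_{rs})-\sigma(y)\big)\equiv
-\frac12\big\langle\mu_y,\ \Omega(p,r)\Omega(q,s)+\Omega(p,s)\Omega(q,r)\big\rangle .
\]
Apply $\ell_g$ and use \eqref{symb} and \eqref{test}. This gives
\[
\langle\mu_{y+y_{rs}},\,g\,\Delta(r)\Delta(s)\rangle=\langle\mu_y,\,gN\rangle .
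\]
By Taylor's formula in $y$, the series $(G(r)G(s)-N)\mu$ annihilates every symmetric $g$. If it were nonzero, its part of lowest degree in $r,s$ would annihilate all $g(p,q,0,0)$. This is impossible, since these polynomials fill $\C[u,v]$.
\end{proof}

The solutions of \eqref{GG} form a subspace $\cM_0$ that is stable under $u$, $v$ and the $b_n$. On it, $G(r)G(s)=N$ holds as an identity of operators.

\begin{lemma}\label{split}
There is a splitting $\cM_0=\cM_+\oplus\cM_-$, stable under $u,v,b_n$, with the following properties.
\begin{enumerate}
\item[(a)] If $k\ne1$, then $\cM_-=0$. If $k=1$, then $\zeta=u/2$ is invertible on $\cM_-$, and there $v=\zeta^2$ and $b_n=-2\zeta^{-n}/n$.
\item[(b)] On $\cM_+$ any product of three of the $b_n$ vanishes, and
\begin{equation}\label{plus}
u^2=0,\qquad u=-kvb_1,\qquad b_n=-vb_{n+2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G(r)=\sum_jG_jr^j$, so that $G_0=v$ and $G_2=1+ub_1+\frac12vb_1^2$. The coefficients of $s^2$ and of $rs$ in \eqref{GG} are
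\begin{equation}\label{coef}
G_2G(r)=v-\frac{u^2}{2k}+\beta ur+r^2,\qquad G_1^2=\beta u^2 .
\end{equation}
In particular $G_2^2=1$. Let $\cM_\pm$ be the eigenspaces on which $G_2=\pm1$.

(a) On $\cM_-$ the first identity gives $v=u^2/(4k)$ and $G_1=-\beta u$. The equation $G_2=-1$ becomes $u\big(b_1+ub_1^2/(8k)\big)=-2$, so $u$ is invertible. The second identity now reads $\beta(\beta-1)u^2=0$. Since $\beta\ne1$, either $\cM_-=0$ or $k=1$. For $k=1$ the first identity is $(\zeta+r)^2e^{b(r)}=\zeta^2-r^2$. Hence $e^{b(r)}=(\zeta-r)/(\zeta+r)$, which gives $b_n$.

(b) On $\cM_+$ the first identity at $r=0$ gives $u^2=0$. It then reads $\Delta(r)(e^{b(r)}-1)=-ur/k$. In terms of the odd series $\vartheta(r)=2\tanh(b(r)/2)=\sum_n\vartheta_nr^n$, this is
\[
\Big(\Delta(r)-\frac{ur}{2k}\Big)\vartheta(r)=-\frac{ur}k .
\]
The odd part in $r$ is $(v+r^2)\vartheta(r)=-ur/k$. Thus $u=-kv\vartheta_1$ and $\vartheta_n=-v\vartheta_{n+2}$.

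For large $j$, the product $v^j\vartheta_n\vartheta_{n'}$ is a multiple of $u^2$ and so vanishes. Any third factor can be written as $\vartheta_l=(-v)^j\vartheta_{l+2j}$. Hence all triple products vanish, and $b(r)=2\operatorname{artanh}(\vartheta(r)/2)=\vartheta(r)$.
\end{proof}

The terms of second order in $A$ enter through the next lemma.

\begin{lemma}\label{second}
Let $X=\alpha\sum_nnt_n\pa_{n+2m}+f(\pa_1,\pa_3,\dots)$ belong to $\s_k$, where $\alpha\in\C$, $m\ge1$ and $f\in\C[y]$. If $\alpha=0$, then $f$ is affine. If $\alpha\ne0$, then $k=m=1$.
\end{lemma}
\begin{proof}
We may assume $f(0)=0$. Then $X(1)=0$, so $c(A)$ and $C(A)$ vanish at $A=0$. Put
\[
\cV=p^{2m+1}\pa_p+q^{2m+1}\pa_q+r^{2m+1}\pa_r+s^{2m+1}\pa_s .
\]
We have $XE(p,q)=(\alpha\cV+f(y_{pq}))E(p,q)$, and similarly in four variables. In particular $XU\subset U$.

Take $A=\theta_1A_1+\theta_2A_2$ with $A_1=(p+q)A^{pq}$ and $A_2=(r+s)A^{rs}$. The coefficient of $\theta_1$ in $Z_A$ is $k(E(p,q)-1)$. The coefficient of $\theta_1\theta_2$ is
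\[
Z_2=k^2\tr(A_1\Omega)\tr(A_2\Omega)-k\tr(A_1\Omega A_2\Omega)\equiv k^2\gamma\,E(p,q,r,s)\pmod U,
\]
where $\gamma=N/(\Delta(r)\Delta(s))$.

The order $\theta_1$ of \eqref{XZ} shows that the linear part of $C(A)$ sends $A_1$ to $(\alpha\cV+f(y_{pq}))A_1$. The analogous statement holds for $A_2$. In the order $\theta_1\theta_2$, the terms coming from $c(A)$ and from the quadratic part of $C(A)$ lie in $U$. As $Z_2$ is bilinear in $A_1,A_2$, we obtain
\[
XZ_2\equiv\big(\alpha\cV+f(y_{pq})+f(y_{rs})\big)Z_2\pmod U.
\]
Applying $\ell_1$ gives the identity of rational functions
\begin{equation}\label{phase}
\alpha\,\cV\gamma=\big(f(y_{pq}+y_{rs})-f(y_{pq})-f(y_{rs})\big)\gamma .
\end{equation}

Let $\alpha=0$. Then the bracket in \eqref{phase} vanishes. Apply $\pa_q\pa_s$ to it at $q=-p$, $s=-r$ to get
\[
\sum_{n,n'}nn'p^{n-1}r^{n'-1}\frac{\pa^2f}{\pa y_n\pa y_{n'}}(0)=0 .
\]
So the Hessian of $f$ vanishes at $0$. The same argument for $X_y$ shows that it vanishes everywhere.

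Let $\alpha\ne0$. Then $\cV\gamma=0$ wherever $\gamma$ is regular and zero. The field $\cV$ is tangent to the hyperplanes $q=p$ and $q=0$, so we may restrict to them. On $q=p$,
\[
\gamma=\frac{Q}{(p+r)(p+s)},\qquad Q=p^2+rs-\lambda p(r+s),\qquad \lambda=\frac2k-1\ne-1 .
\]
The polynomial $Q$ vanishes on the curve $p=1$, $s=\lambda+(\lambda^2-1)/(r-\lambda)$. Along this curve, as $r\to\infty$,
\[
0=\cV Q=(s-\lambda)r^{2m+1}+O(r)=(\lambda^2-1)r^{2m}+O(r^{2m-1}).
\]
Hence $\lambda=1$, that is, $k=1$.

Now take $q=0$ and $p,r,s>0$. Then $N=r^2s^2-\frac12p^2(r^2+s^2)$, which vanishes on the surface $r^{-2}+s^{-2}=2p^{-2}$. Tangency of $\cV$ to this surface requires $r^{2m-2}+s^{2m-2}=2p^{2m-2}$ on it. For $m\ge2$ and $r\ne s$ this contradicts the strict convexity of $a\mapsto a^{1-m}$ on $a>0$. So $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{struct} we may assume that $X\in\s_k$ has degree $d$. For $\nu\in\cM$ let $\operatorname{ev}(\nu)=\langle\nu_y,1\rangle|_{y=0}$. Taylor's formula gives
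\begin{equation}\label{taylor}
\langle\nu_y,f\rangle=\operatorname{ev}\big(f(u,v)\,e^{\sum_ny_nb_n}\nu\big),\qquad f\in\C[u,v].
\end{equation}
Assign to $u,v,b_n$ the degrees $1,2,-n$. Let $\mu$ be the density of $X$, and let $M$ be a monomial in these operators. By homogeneity, $\operatorname{ev}(M\mu)=0$ unless $\deg M=d-1$. Since $G_2$ has degree zero, the same is true of the components $\mu^\pm\in\cM_\pm$.

\emph{Step 1: removal of $\mu^-$.} Only $k=1$ needs attention. By Lemma \ref{split}(a) and \eqref{taylor}, $\langle\mu^-_y,f\rangle$ is the constant $\operatorname{ev}(\zeta^{d-1}\mu^-)$ times the coefficient of $z^{d-1}$ in
\[
f(2z,z^2)\exp\Big(-\sum_n\frac{2y_n}{nz^n}\Big).
\]
The symbol of $\Gamma(z)$ is the same exponential times $\Omega(z,z)+1/(2z)$. So $\mu^-$ is the density of a multiple of $\Gamma_d$. After subtracting this multiple from $X$, we have $\mu\in\cM_+$.

\emph{Step 2: the case where $\mu$ is affine in $y$.} Here $b_nb_{n'}\mu=0$. By \eqref{plus} and \eqref{taylor}, $\mu$ is determined by the numbers $\operatorname{ev}(v^j\mu)$ with $2j=d-1$ and $\operatorname{ev}(v^jb_n\mu)$ with $2j-n=d-1$. By \eqref{plus} the latter agree up to fixed signs. Thus the affine solutions of \eqref{plus} with this homogeneity form a space of dimension at most one. It is zero if $d$ is negative and odd.

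If $d$ is positive and odd, this space is spanned by the density of $t_d$. If $d=-2m\ge0$, it is spanned by the density of $\cL_m$. Both densities lie in $\cM_+$, because $b_1^2$ kills them and $b_1$ is invertible on $\cM_-$.

If $d=-2m<0$, the space is spanned by the functional
\[
\langle\mu_y,u^i(-v)^j\rangle=\delta_{i0}\,y_{2j+1+2m},
\]
which satisfies \eqref{plus}. As $\Omega(p,-p)=\xi'(p)$, its value on $\Omega(p,q)$ is the symbol of $\sum_nnt_n\pa_{n+2m}$.

So, after subtracting a listed operator, $X$ has the form in Lemma \ref{second}. If $\alpha\ne0$, then $k=m=1$, and subtracting $\alpha\cL_1$ makes $\alpha=0$. What remains is a combination of $1$ and the $\pa_n$. This proves the theorem in the affine case. It also shows that a symmetry of degree $d<-2$ whose density is affine and lies in $\cM_+$ has density zero.

\emph{Step 3: $\mu$ is always affine.} Let $n=2j+1$. The operator $[\pa_n,X]\in\s_k$ has degree $d-n$ and symbol $\pa_n\sigma$. By \eqref{power} and \eqref{plus}, its density is
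\[
(p^n+q^n)\mu=nk(-v)^{j+1}b_1\mu\in\cM_+ .
\]
This density is affine, because triple products of the $b_n$ vanish. By the end of Step 2 it is zero for large $j$. Then \eqref{plus} shows that, for each fixed $n$, we have $v^ib_n\mu=0$ for large $i$. Therefore
\[
b_{n'}b_n\mu=b_{n'+2i}(-v)^ib_n\mu=0,
\]
and Step 2 applies.
\end{proof}

\noindent{\bf Remark 2:} The operators $1,t_n,\pa_n,\Gamma_d$ form the Lepowsky--Wilson realization of $\widehat{sl}_2$ \cite{LW}, familiar from the KdV hierarchy \cite{DJKM}. Their action on $\tau^2$ is implicit in earlier work: $\Gamma(z)$ is the KP vertex operator with opposite parameters, and it contains no even times. A finite dimensional analogue is the invariance of the principal minors of symmetric matrices under a product of copies of $SL_2$ \cite{HS}. The substance of Theorem \ref{main} is that the two lists are complete.

\noindent{\bf Remark 3:} On $\tau$ itself, and on the bosonic tau function $\tau^{-1}$ of \cite{LOS,WGC}, every linear symmetry is of first order. An operator that realizes $\delta_m$, $m\ge1$, on $Z$ must have the form in Lemma \ref{second} with $\alpha=1$, because $O_m=0$ when $Z=e^{y\cdot t}$. This stays true if $\delta_mF$ is changed by a constant depending on the solution. Hence no power of $\tau$ admits a linear Adler--Shiota--van Moerbeke formula for all additional symmetries.

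One could still try to restore linearity by adding finitely many functions to $Z$. The next result shows that each nonlinear Virasoro flow needs a function of its own.

\begin{proposition}\label{aux}
Let $f_0=1$, and let $f_1,\dots,f_l$ be polynomials in the derivatives of $F$ of positive order. There are at most $l$ integers $m\ge2$ for which continuous operators $X_0,\dots,X_l$ exist with
\[
\delta_mZ=\sum_{i=0}^lX_i(f_iZ)\qquad\text{for all tau functions}.
\]
\end{proposition}
\begin{proof}
Let $\mathcal R$ be the algebra of such polynomials, modulo those that vanish at $t=0$ for every $F=\log T_A$. It embeds in $\C[A]$. The derivations $\pa_n$ and $\pa/\pa F_n$, where $F_n=\pa_nF$, descend to $\mathcal R$, because $F_n$ and $t_n$ are deformations. The operators
\[
H_n=\pa_n+kF_n,\qquad H_n^-=k^{-1}\pa/\pa F_n
\]
satisfy $[H^-_n,H_{n'}]=\delta_{nn'}$, and their other commutators vanish. The operator
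\[
\pi=\prod_n\sum_{j\ge0}\frac{(-1)^j}{j!}H_n^j(H_n^-)^j
\]
is a finite sum on each element of $\mathcal R$. It satisfies $\pi H_n=0$. It also fixes $1$ and every $O_m$, since \eqref{tail} contains no first derivatives of $F$.

At $t=0$ the assumed identity becomes $O_m=\sum_iP_i(H_1,H_3,\dots)f_i$ for some polynomials $P_i$. Applying $\pi$ shows that $O_m$ lies in the span of $1,\pi f_1,\dots,\pi f_l$.

It remains to show that $1,O_2,O_3,\dots$ are linearly independent in $\mathcal R$. Their weights are distinct, so it is enough to see that none is zero. Take $A=\theta(p+q)A^{pq}$, so that $F=\theta(E(p,q)-1)+O(\theta^2)$. By \eqref{tail}, the coefficient of $\theta$ in $O_m|_{t=0}$ is $2(k-1)m\,p^{2m}$ when $q=p$. When $k=1$ and $q=0$, it is $\frac12(m-1)p^{2m}$. So $O_m\ne0$ for every $k$ and every $m\ge2$.
\end{proof}

The bound is sharp, since the $f_i$ may be chosen among the $O_m$.

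\section{Conclusion and Discussion}
The action \eqref{CH} of the ghost symmetry has been extended in three ways. It accounts for all deformations of a CKP tau function (Proposition \ref{complete}). Its diagonal and Virasoro parts have closed expressions in $\tau$ alone (Proposition \ref{closed}). Its linear part has been determined for every power of $\tau$ (Theorem \ref{main}). In addition, Proposition \ref{aux} shows that finitely many auxiliary functions do not make the remaining Virasoro flows linear. This fits with the infinitely many components of the tau function in \cite{LOS}.

Our results concern formal tau functions with $\tau(0)\ne0$, and operators that are symmetries of all of them. A reduction may have more linear symmetries, as the KdV hierarchy does. By \eqref{tail}, $T\,\delta_mT$ is quadratic in $T$ for every $m$. We do not know whether all additional symmetries have such expressions of bounded degree.

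\appendix
\section{Examples}
For $m=2$, formula \eqref{tail} gives
\[
O_2=(2k-1)F_{xt_3}-k\Big(\frac13F_{xt_3}+\frac16F_{xxxx}+F_{xx}^2\Big).
\]
For $k=1/2$ and $\Theta=\log\tau$ we obtain
\[
2O_1=-\Theta_{xx},\qquad 2O_2=-\Big(\frac23\Theta_{xt_3}+\frac13\Theta_{xxxx}+4\Theta_{xx}^2\Big),
\]
which are the two tails computed in \cite{CW}. For $k=1$ we have $O_1=0$ and, with Hirota derivatives $D_1,D_3$,
\[
O_2=-\frac{(D_1^4-4D_1D_3)\,T\cdot T}{12\,T^2}.
\]
So the first obstruction to linearity on $\tau^2$ is the left side of the bilinear KdV equation.

If $A$ is supported on the indices $0$ and $1$, then
\[
T_A=1+A_{00}x+A_{01}x^2+A_{11}\Big(\frac{x^3}3-t_3\Big)+(A_{00}A_{11}-A_{01}^2)\Big(\frac{x^4}{12}-xt_3\Big).
\]
Take $k=1$, $A_{00}=A_{11}=0$ and $A_{01}=a\ne0$. Then $O_2|_{t=0}=-a^2$, so $T_A$ is not a KdV tau function. Nevertheless
\begin{align*}
\cL_1T_A&=a+\frac{a^2x^2}2=\Big(a-\frac{a^2}2\frac{\pa}{\pa A_{01}}\Big)T_A,\\
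\Gamma_{-1}T_A&=2ax+a^2\Big(\frac{x^3}3-t_3\Big)=\Big(2a\frac{\pa}{\pa A_{00}}+a^2\frac{\pa}{\pa A_{11}}\Big)T_A .
\end{align*}
Both are tangent to the family $cT_A$, as Theorem \ref{main} requires.

\begin{thebibliography}{99}
\bibitem{DJKM6} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, KP hierarchies of orthogonal and symplectic type, J. Phys. Soc. Japan 50 (1981), 3813--3818.
\bibitem{CW} L. Chang and C.-Z. Wu, Tau function of the CKP hierarchy and non-linearizable Virasoro symmetries, Nonlinearity 26 (2013); arXiv:1208.1374.
\bibitem{KZ} I. Krichever and A. Zabrodin, Kadomtsev--Petviashvili turning points and CKP hierarchy, Commun. Math. Phys. 386 (2021); arXiv:2012.04482.
\bibitem{CH} J. Cheng and J. He, The ``ghost'' symmetry in the CKP hierarchy, arXiv:1402.6856.
\bibitem{Oevel} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I: constrained KP flows, Physica A 195 (1993), 533--576.
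\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton equations, in: Nonlinear Integrable Systems, World Scientific, 1983, 39--119.
\bibitem{ASvM} M. Adler, T. Shiota and P. van Moerbeke, A Lax representation for the vertex operator and the central extension, Commun. Math. Phys. 171 (1995), 547--588.
\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Method of squared eigenfunction potentials in integrable hierarchies of KP type, Commun. Math. Phys. 193 (1998), 493--525.
\bibitem{Tu} M.-H. Tu, On the BKP hierarchy: additional symmetries, Fay identity and Adler--Shiota--van Moerbeke formula, Lett. Math. Phys. 81 (2007), 93--105.
\bibitem{HTFM} J. He, K. Tian, A. Foerster and W.-X. Ma, Additional symmetries and string equation of the CKP hierarchy, Lett. Math. Phys. 81 (2007); arXiv:0707.0494.
\bibitem{LOS} J. van de Leur, A. Yu. Orlov and T. Shiota, CKP hierarchy, bosonic tau function and bosonization formulae, SIGMA 8 (2012), 036.
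\bibitem{YGC} Y. Yang, L. Geng and J. Cheng, CKP hierarchy and free bosons, arXiv:2105.07344.
\bibitem{WGC} S. Wang, W. Guan and J. Cheng, Bosonic construction of CKP tau function, arXiv:2404.09217.
\bibitem{AHH} S. Arthamonov, J. Harnad and J. Hurtubise, Lagrangian Grassmannians, CKP hierarchy and hyperdeterminantal relations, arXiv:2202.13991.
\bibitem{CCW} D. Chen, J. Cheng and S. Wang, The tau functions of the constrained CKP hierarchy, arXiv:2605.17794.
\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
\bibitem{LW} J. Lepowsky and R. L. Wilson, Construction of the affine Lie algebra $A_1^{(1)}$, Commun. Math. Phys. 62 (1978), 43--53.
\bibitem{HS} O. Holtz and B. Sturmfels, Hyperdeterminantal relations among symmetric principal minors, J. Algebra 316 (2007); arXiv:math/0604374.
\end{thebibliography}

\end{document}
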